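\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Minimax optimality of MMD estimation under dependence:\\ kernels, limited independence and statistical queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum MMD estimators tolerate dependent data, provided that the covariances between pairs of observations are summable. We ask whether another estimator can do better under this assumption, and how the kernel should be chosen. We answer both questions for every metric loss and every model satisfying a mild discretization condition. When the kernel may depend on the candidate parameter, MMD estimation with the best kernel is minimax optimal, up to a universal factor in the sample size and a factor $2$ in the loss. We then identify the price of robustness to dependence. For models with bounded densities, the sample size required under summable covariances, or under exact $m$-wise independence for any fixed $m\geq2$, is polynomially equivalent to the statistical query complexity of the problem. Barriers that are computational for independent data thus become statistical. We illustrate this on Gaussian mixtures and sparse principal components.
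\end{abstract}

\section{Introduction}

A universal estimator should apply to any model and keep its guarantees when the model is slightly wrong. Ch\'erief-Abdellatif and Alquier~\cite{CA} argued that it should also withstand mild dependence. They proved that the minimum Maximum Mean Discrepancy (MMD) estimator does so, under a condition involving only \emph{pairs} of observations. Their bound is stated in MMD distance. Once translated into the loss of interest, it depends on the kernel, whose choice they left open, and it can be far worse than the minimax rate for independent data. Is this a defect of the method, or must every estimator pay the same price?

A classical construction shows that some price is unavoidable. Let $p$ be a large prime. Suppose the data are uniform either on the plane $\mathbb{F}_p^2$ or on an unknown line. Three independent observations decide between the two cases. Now take $A,B$ independent and uniform on the plane, draw $U_1,\dots,U_n$ from $\mathbb{F}_p$ without replacement, and put $X_t=A+U_tB$. These variables are uniform on the plane and exactly pairwise independent. Yet for $n\ll\sqrt p$ they cannot be told apart from an independent sample from a random line.

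This paper determines the price in general. It is the one paid by MMD estimation with the best kernel. For bounded densities it is also, up to polynomial factors, the one paid by statistical query algorithms.

\subsection{Related work}

Universal estimators for independent data include Yatracos' estimator~\cite{Yat} and $\rho$-estimators~\cite{BBS}. Minimum MMD estimation was analyzed in~\cite{Briol}, and under dependence in~\cite{CA}. The rate $n^{-1/2}$ is known to be optimal when the loss is the MMD itself~\cite{Tol,CKS}, but this says nothing about other losses. A parameter-dependent kernel is the analogue of continuous updating in the generalized method of moments~\cite{HHY}. Characterizations of minimax rates by a modulus of continuity go back to Donoho and Liu~\cite{DL}, and convex duality is used for this purpose in~\cite{JN,PW}. These works treat linear functionals over convex models.

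Under $\beta$-mixing and related conditions, coupling reduces many problems to the independent case; see~\cite{Yu}, and~\cite{DM,Pouzo} for recent results. Such conditions constrain the joint law of long blocks. A condition on pairs does not, and we know of no general minimax theory for it.

The statistical query (SQ) model is due to Kearns~\cite{Kearns}. Its complexity is characterized by statistical dimensions~\cite{Blum,Szo,Feldman} and is closely related to low-degree likelihood ratios~\cite{BBHLS}. It is known to be polynomially equivalent to learning under local privacy~\cite{KLNRS} and under bounded communication~\cite{SVW}. Factorization norms characterize non-interactive private estimation of linear queries~\cite{ENU}. All these equivalences restrict how the algorithm accesses the data. In ours, the estimator sees the entire sample and has unlimited computing power.

Finally, a distribution on a finite product space whose low-degree Fourier coefficients are small is close to an $m$-wise independent one~\cite{AGM,RX,OZ}. These results are the closest precursors of Theorem~\ref{thm:transfer}. Their bounds concern the Boolean cube or depend on the alphabet, so they do not apply to continuous data.

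\subsection{Contributions}

\begin{itemize}
\item Under the covariance condition of~\cite{CA}, we characterize the minimax error of every discretizable model, for every metric loss, by a kernel modulus of continuity. An MMD estimator attains it (Theorem~\ref{thm:main}).
\item We show that, on an arbitrary sample space, an exactly $m$-wise independent process can imitate an independent sample from a random wrong distribution, under a condition on overlaps (Theorem~\ref{thm:transfer}).
\item For bounded densities, we prove that estimation from pairwise independent data and estimation by statistical queries are polynomially equivalent (Theorem~\ref{thm:sq}).
\end{itemize}

Section~\ref{sec:def} gives the definitions and Section~\ref{sec:main} the main results. Section~\ref{sec:ex} contains examples. The main theorems are proved in Section~\ref{sec:proofs}, and the examples in the supplementary material.

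\section{Background and definitions}\label{sec:def}

Throughout, $c$ and $C$ denote positive universal constants, $Pf=\int f\,\mathrm{d}P$, and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$.

\subsection{Statistical setting}

We observe $X_1,\dots,X_n$ from a stationary process with values in a measurable space $\X$ and marginal $P^0$. The empirical measure is $\hat P_n$. The model is a family $(P_\theta)_{\theta\in\Theta}$, and the loss is a pseudo-metric $\ell$ on $\Theta$. Identifiability is not required, so $\theta$ may include nuisance parameters or a contaminating distribution.

Estimators may be randomized. An estimator $T$ is \emph{$r$-accurate} over a class of processes if $\mathbb{P}(\ell(T,\theta)>r)\leq1/3$ for every $\theta$ and every process of the class with marginal $P_\theta$.

\begin{dfn}
The model is \emph{discretizable} if, for every $\iota>0$, there are a countable measurable partition $(C_a)$ of $\X$ and probability measures $\nu_a$ on $C_a$ such that
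$$\sup_\theta\TV\Big(P_\theta,\sum_aP_\theta(C_a)\nu_a\Big)\leq\iota .$$
\end{dfn}

Every model on a countable space is discretizable. So is every model that is totally bounded in total variation: approximate the densities of a finite net by simple functions. So is every location family with a density on $\mathbb{R}^d$: use a fine grid.

\subsection{Maximum Mean Discrepancy}

By a \emph{kernel} we mean a measurable positive semidefinite function $k:\X^2\to[-1,1]$. The associated MMD is defined by
$$\D_k^2(P,Q)=\iint k\,\mathrm{d}(P-Q)\,\mathrm{d}(P-Q).$$
It is a Hilbert seminorm of $P-Q$, and $\D_k\leq2\TV$. If $|f|\leq1$, then $f\otimes f$ is a kernel and $\D_{f\otimes f}(P,Q)=|Pf-Qf|$.

A \emph{kernel field} is a family $\kk=(k_\theta)_{\theta\in\Theta}$ of kernels. To avoid measurability issues, we require that all the $k_\theta$ depend on their arguments only through the cells of one countable partition, which may be chosen freely. The MMD estimator associated with $\kk$ is any function $\hat\theta_n$ of the observed cells such that
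\begin{equation}\label{eq:est}
\D_{k_{\hat\theta_n}}(P_{\hat\theta_n},\hat P_n)\leq\inf_{\theta\in\Theta}\D_{k_\theta}(P_\theta,\hat P_n)+n^{-1/2}.
\end{equation}
A constant field gives the estimator of~\cite{Briol,CA}.

\begin{dfn}
The modulus of a field is
$$\omega_\kk(\rho)=\sup\big\{\ell(\theta,\theta'):\ \D_{k_\theta}(P_\theta,R)\leq\rho\text{ and }\D_{k_{\theta'}}(P_{\theta'},R)\leq\rho\text{ for some probability }R\big\}.$$
The \emph{kernel modulus} of the problem is $\omega(\rho)=\inf_\kk\omega_\kk(\rho)$.
\end{dfn}

\subsection{Dependence}

The coefficient introduced in~\cite{CA} is
$$\varrho_t(k)=\Big|\E\,k(X_0,X_t)-\iint k\,\mathrm{d}P^0\,\mathrm{d}P^0\Big|.$$
Let $\mathcal{D}(\Sigma)$ be the class of stationary processes such that $\sum_{t\geq1}\varrho_t(k)\leq\Sigma$ for every kernel $k$. For such a process, expanding the square gives
\begin{equation}\label{eq:CA}
\E\,\D_k^2(\hat P_n,P^0)\leq\frac{1+2\Sigma}{n},
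\end{equation}
which is Lemma 7.1 of~\cite{CA}.

For $m\geq2$, let $\mathcal{I}(m)$ be the class of stationary processes in which any $m$ variables with distinct indices are independent. Then $\mathcal{I}(m)\subset\mathcal{I}(2)\subset\mathcal{D}(0)$.

\subsection{Statistical queries}

An SQ algorithm with tolerance $\tau$ sees no data. It adaptively submits functions $f:\X\to[-1,1]$, and for each one it receives a number within $\tau$ of $P_\theta f$. It is \emph{$r$-accurate} if, for every $\theta$ and every valid way of answering, its output is within $r$ of $\theta$ with probability at least $9/10$. We count queries and ignore running time.

\section{Minimax bounds in the dependent case}\label{sec:main}

\subsection{Estimation with the best kernel}

The argument of~\cite{CA} extends to kernel fields, including misspecification and outliers.

\begin{prop}\label{prop:upper}
Let the process belong to $\mathcal{D}(\Sigma)$, with arbitrary marginal $P^0$. Suppose that an adversary replaces at most $\varepsilon n$ observations before $\hat\theta_n$ is computed. For every $\theta\in\Theta$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
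$$\ell(\hat\theta_n,\theta)\leq\omega_\kk\bigg(2\TV(P^0,P_\theta)+2\varepsilon+\frac{1+\sqrt{(1+2\Sigma)/\delta}}{\sqrt n}\bigg).$$
\end{prop}

Our first theorem says that, for the best field, no procedure improves on this bound in the worst case over $\mathcal{D}(\Sigma)$. Let $r_n(\Sigma)$ be the infimum of the $r$ for which some estimator is $r$-accurate over $\mathcal{D}(\Sigma)$.

\begin{thm}\label{thm:main}
For every discretizable model, every pseudo-metric loss and all $1\leq\Sigma\leq n$,
$$\frac12\,\omega\Big(c\sqrt{\Sigma/n}\Big)\leq r_n(\Sigma)\leq\omega\Big(4\sqrt{\Sigma/n}\Big).$$
Moreover, if any estimator is $r$-accurate over $\mathcal{D}(\Sigma)$ with $n$ observations, then an MMD estimator~\eqref{eq:est} is $2r$-accurate over $\mathcal{D}(\Sigma)$ with $Cn$ observations.
\end{thm}

There is no assumption of convexity, smoothness or finite dimension. The processes used in the lower bound are hidden Markov chains with finitely many states. The lower bound is obtained in the well-specified case without outliers, so the robustness in Proposition~\ref{prop:upper} comes at no additional cost.

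\begin{rmk}[Choice of the kernel]
For countable $\X$ and a target accuracy $r$, put
$$\kappa_r=\max_\kk\ \inf\Big\{\D^2_{k_\theta}(P_\theta,R)+\D^2_{k_{\theta'}}(P_{\theta'},R):\ \ell(\theta,\theta')>2r,\ R\text{ a probability}\Big\}.$$
This is the maximum of a concave function over a convex set. The proof shows that accuracy $r$ with $n\geq\Sigma$ observations requires $n\geq c\Sigma/\kappa_r$. A maximizing field has accuracy $2r$ once $n>32\Sigma/\kappa_r$. This field does not depend on $n$ or $\Sigma$.
\end{rmk}

For symmetric convex models, the original estimator with a single kernel is already optimal.

\begin{cor}\label{cor:one}
Let $\Theta$ be a convex set of probability measures, symmetric about a point $P_*$, and let $\ell(P,P')$ be a seminorm of $P-P'$. Then for every field $\kk$, the constant field $\bar\kk\equiv k_{P_*}$ satisfies $\omega_{\bar\kk}\leq2\omega_\kk$.
\end{cor}

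\subsection{Exactly $m$-wise independent observations}

One might hope that the obstruction disappears when the covariances vanish exactly, or when independence holds to a higher order. The next theorem is our tool for showing that it does not. For probability measures $R,R'$ with densities $L_R,L_{R'}$ with respect to $P$, define their \emph{overlap} by $\chi(R,R')=P(L_RL_{R'})-1$.

\begin{thm}\label{thm:transfer}
There is a universal constant $c_0\in(0,1)$ with the following property. Let $n,m,\gamma\geq2$. Let $R$ be a random probability measure with a jointly measurable density $L_R\leq\gamma$ with respect to $P$, and let $R'$ be an independent copy. Assume that
\begin{equation}\label{eq:overlap}
\E\min\big(1,|\chi(R,R')|\big)^j\leq\Delta^j\quad\text{for }j=1,\dots,m,\qquad\text{where }\Delta=\frac{c_0}{nm(\gamma\log n)^3}.
\end{equation}
Then there is a process in $\mathcal{I}(m)$ with marginal $P$ such that the law of $(X_1,\dots,X_n)$ is within $1/20$ of $\E[R^{\otimes n}]$ in total variation.
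\end{thm}

Moments of overlaps are the quantities computed in the low-degree and SQ methods~\cite{BBHLS}. There they provide evidence that fast algorithms fail. Here they rule out all procedures. The bound does not depend on the sample space, and it loses only a factor $m(\gamma\log n)^3$ relative to the natural scale $1/n$.

\subsection{Equivalence with statistical queries}

\begin{thm}\label{thm:sq}
\begin{enumerate}
\item[(i)] Suppose that an SQ algorithm with $q$ queries of tolerance $\tau$ is $r$-accurate. Then some estimator is $r$-accurate over $\mathcal{D}(\Sigma)$ as soon as $n\geq7(1+2\Sigma)q^2/\tau^2$.
\item[(ii)] Let $n,m,\gamma\geq2$, and assume that every $P_\theta$ has a density bounded by $\gamma$ with respect to one probability measure $\mu$. Suppose that some estimator based on $n$ observations is $r$-accurate over $\mathcal{I}(m)$. Then there is a deterministic $4r$-accurate SQ algorithm with tolerance $(mn\gamma)^{-C}$ and at most $(mn\gamma)^{Cm}$ queries.
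\end{enumerate}
\end{thm}

Part (i) is an application of randomized rounding, as in~\cite{ILPS}. The substance is part (ii). Since $\mathcal{I}(m)\subset\mathcal{I}(2)\subset\mathcal{D}(1)$, the two parts close a cycle. For fixed $m$, and up to a constant factor in the accuracy, each of the following is bounded by a polynomial in $\gamma$ and any of the others:
\begin{itemize}
\item the minimax sample size over $\mathcal{D}(1)$;
\item the minimax sample size over $\mathcal{I}(m)$;
\item the SQ complexity $\max(q,1/\tau)$.
\end{itemize}
For discretizable models, Theorem~\ref{thm:main} adds the sample size of the best MMD estimator to this list. Binary classification with a known distribution of the inputs is covered, with $\gamma=2$.

\begin{rmk}
The dependence on $\gamma$ cannot be removed. Consider the model of uniform distributions on the lines of $\mathbb{F}_p^2$. Two pairwise independent observations identify the line with probability $1-1/p$. On the other hand, the mean of any query over a random line has variance $O(1/p)$. The mean over the plane is therefore a valid answer to all $q$ queries for most lines, unless $q/\tau^2\geq cp$.
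\end{rmk}

\section{Examples}\label{sec:ex}

\subsection{Estimation of a sparse mean}

Let $P_j$ be the product measure on $\{-1,1\}^d$ with mean $\beta e_j$, where $d\geq2$ and $0<\beta\leq1$. With independent data, $C\beta^{-2}\log d$ observations identify $j$. Under summable covariances, sparsity is of no help.

\begin{prop}\label{prop:sparse}
Let $1\leq\Sigma\leq n$. If $n>32\Sigma d/\beta^2$, the MMD estimator with kernel $\langle x,y\rangle/d$ identifies $j$ with probability at least $2/3$ over $\mathcal{D}(\Sigma)$. If $n\leq c\Sigma d/\beta^2$, no estimator does.
\end{prop}

\subsection{Gaussian mixtures}

Mixtures of $K$ Gaussians on $\mathbb{R}^d$ can be estimated to constant accuracy in total variation from $Kd^2$ independent observations, up to logarithmic factors~\cite{Ash}. SQ algorithms need $d^{\Omega(K)}$ resources~\cite{DKS}. Under limited independence, this becomes a bound on the sample size.

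\begin{prop}\label{prop:gmm}
For each $K\geq2$ there is $c_K>0$ such that the following holds. If $n,m\geq2$ and $n\log^3n\leq c_Kd^K/m^{K+1}$, then no estimator is $0.4$-accurate in total variation over $\mathcal{I}(m)$ for the model of mixtures of at most $K$ Gaussians on $\mathbb{R}^d$.
\end{prop}

\subsection{Sparse principal components}

Consider testing $\mathcal{N}(0,I_d)$ against $\mathcal{N}(0,I_d+\lambda vv^\top)$, where $v$ is an unknown unit vector with at most $s\leq\sqrt d$ nonzero entries. With independent data, the detection threshold is of order $\sqrt{s\log(d)/n}$. Known polynomial-time tests need $\lambda$ of order $s/\sqrt n$, up to logarithms, and this gap is explained by the planted clique conjecture~\cite{BR1,BR2}. Under polylogarithmic independence, $s/\sqrt n$ is the minimax threshold up to logarithms.

\begin{prop}\label{prop:pca}
Let $d\geq2$ and $2\leq m\leq n$.
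\begin{enumerate}
\item[(i)] If $\lambda\leq c\min\big(1/\log n,\ s/\sqrt{nm^3\log^3n}\big)$, then the two worst-case error probabilities of any test over $\mathcal{I}(m)$ sum to at least $9/10$.
\item[(ii)] If $m\geq2\lceil\log d\rceil$ and $Cs\sqrt{\log(d)/n}\leq\lambda\leq1$, then thresholding the largest empirical variance gives error probabilities at most $1/3$ over $\mathcal{I}(m)$.
\end{enumerate}
\end{prop}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{A preliminary lemma on low-degree functions}

Equip $\{1,\dots,M\}^N$, $M\geq2$, with the uniform measure. A function has degree at most $j$ if it is a sum of functions each depending on at most $j$ coordinates. We use the hypercontractive inequality~\cite[Theorem 10.21]{OD}: if $h$ has degree at most $j$ and $u\geq2$, then
\begin{equation}\label{eq:hyper}
\|h\|_u\leq(uM)^{j/2}\|h\|_2 .
\end{equation}

\begin{lemma}\label{lem:deg}
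If $Q$ has degree at most $m$ and $h$ has degree at most $j$, then
$$|\E[Qh]|\leq\mathrm{e}\,(4mM^2)^{j/2}\,\|Q\|_1\|h\|_2 .$$
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|Q\|_2\leq\|Q\|_1^{1/3}\|Q\|_4^{2/3}$. With~\eqref{eq:hyper}, this yields $\|Q\|_2\leq(4M)^m\|Q\|_1$. Let $u=2m\log(4M)$ and let $u'$ be its conjugate exponent. Then
$$\|Q\|_{u'}\leq\|Q\|_1^{1-2/u}\|Q\|_2^{2/u}\leq\mathrm{e}\|Q\|_1 .$$
Conclude with $|\E[Qh]|\leq\|Q\|_{u'}\|h\|_u$, inequality~\eqref{eq:hyper}, and $uM\leq4mM^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper} and Corollary~\ref{cor:one}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\tilde P_n$ be the empirical measure after contamination, and let $\rho$ be the argument of $\omega_\kk$ in the statement. By~\eqref{eq:CA}, Markov's inequality and $\D_k\leq2\TV$, with probability at least $1-\delta$ we have $\D_{k_\theta}(P_\theta,\tilde P_n)\leq\rho-n^{-1/2}$. On this event, \eqref{eq:est} gives $\D_{k_{\hat\theta_n}}(P_{\hat\theta_n},\tilde P_n)\leq\rho$. Take $R=\tilde P_n$ in the definition of $\omega_\kk$.
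\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Suppose that $P,P'\in\Theta$ are both within $\rho$ of some $R$ for the kernel $k_{P_*}$. The measure $P''=P_*+(P-P')/2$ belongs to $\Theta$, and $\D_{k_{P_*}}(P_*,P'')\leq\rho$. Taking $R=P''$ in the definition of $\omega_\kk$ gives $\ell(P_*,P'')\leq\omega_\kk(\rho)$. Finally, $\ell(P,P')=2\ell(P_*,P'')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound is Proposition~\ref{prop:upper} with $\delta=1/3$, because $1+\sqrt{3(1+2\Sigma)}\leq4\sqrt\Sigma$.

Let $T$ be $r$-accurate over $\mathcal{D}(\Sigma)$. Put $\eta=1/50$ and $\rho^2=c^2\Sigma/n$, with $c$ to be chosen. We shall find a field with $\omega_\kk(\rho)\leq2r$. This proves the lower bound, and the last assertion then follows from Proposition~\ref{prop:upper}.

Fix a partition $(C_a)$ and measures $(\nu_a)$ corresponding to $\iota=\eta/n$, and write $p_\theta(a)=P_\theta(C_a)$. In Steps 1 to 3, measures and kernels live on the countable set of cells.

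\medskip\noindent\emph{Step 1: duality.}
The set $\mathcal{K}$ of kernels is convex and compact for pointwise convergence. By dominated convergence, $k\mapsto\D_k^2(p,R)$ is continuous, and it is affine. Call $(\theta,\theta',R)$ a \emph{triple} if $\ell(\theta,\theta')>2r$ and $R$ is a probability measure. Put
$$F(\kk;\theta,\theta',R)=\D^2_{k_\theta}(p_\theta,R)+\D^2_{k_{\theta'}}(p_{\theta'},R).$$
If some field satisfies $F\geq3\rho^2$ for all triples, then $\omega_\kk(\rho)\leq2r$ and we are done. Suppose that none does.

By compactness of $\mathcal{K}^\Theta$, there is a finite set of triples over which $\max_\kk\min F<3\rho^2$. The minimax theorem gives a finitely supported distribution $\pi$ on triples with $\max_\kk\E_\pi F<3\rho^2$. As $F$ is symmetric in $(\theta,\theta')$, we may symmetrize $\pi$. Define
$$s_\theta=\max_{k\in\mathcal{K}}\E_\pi\big[\D_k^2(p_\theta,R)\mid\theta\big].$$
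The kernels $k_\theta$ can be chosen separately, so $\max_\kk\E_\pi F=2\E_\pi s_\theta$. Hence $\E_\pi s_\theta\leq2\rho^2$.

\medskip\noindent\emph{Step 2: trimming.}
We want to realize $R$ as a regime of a process with marginal $p_\theta$, so its mean must not exceed $p_\theta$ by much. Let $\bar R_\theta=\E_\pi[R\mid\theta]$ and $B_\theta=\{a:\bar R_\theta(a)>(1+\eta)p_\theta(a)\}$. The kernel $\one_{B_\theta}\otimes\one_{B_\theta}$ gives
$$\E_\pi\big[(R(B_\theta)-p_\theta(B_\theta))^2\mid\theta\big]\leq s_\theta,\qquad\eta\,p_\theta(B_\theta)\leq\bar R_\theta(B_\theta)-p_\theta(B_\theta)\leq\sqrt{s_\theta}.$$
Therefore $\E_\pi[R(B_\theta)^2\mid\theta]\leq(1+1/\eta)^2s_\theta$. By symmetry, $b=R(B_\theta\cup B_{\theta'})$ satisfies $\E_\pi b^2\leq C\rho^2$.

Let $G=\{b\leq\eta\}$, so that $\pi(G^c)\leq C\rho^2$. On $G$, let $R^*$ be $R$ conditioned on the complement of $B_\theta\cup B_{\theta'}$. Both $G$ and $R^*$ are unchanged when $\theta$ and $\theta'$ are exchanged. Moreover $\TV(R^*,R)=b$ and, with $\lambda=(1-\eta)/(1+\eta)$,
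\begin{equation}\label{eq:dom}
\lambda\,\E_\pi[R^*\one_G\mid\theta]\leq p_\theta .
\end{equation}

\medskip\noindent\emph{Step 3: a random regime.}
Fix $\theta$ in the support of $\pi$. Draw $(\theta',R)$ from $\pi(\cdot\mid\theta)$, and toss an independent coin with success probability $\lambda$. If the coin succeeds and $G$ holds, set $S=R^*$. Otherwise set
$$S=Q_\theta:=\frac{p_\theta-\lambda\E_\pi[R^*\one_G\mid\theta]}{1-\lambda\pi(G\mid\theta)},$$
which is a probability measure by~\eqref{eq:dom}. Then $\E S=p_\theta$. We also have
$$Q_\theta-p_\theta=-\frac{\lambda\,\E_\pi[(R^*-p_\theta)\one_G\mid\theta]}{1-\lambda\pi(G\mid\theta)},\qquad1-\lambda\geq\eta .$$
By Jensen's inequality and $\D_k(R^*,R)\leq2b$, every $k\in\mathcal{K}$ satisfies
$$\E\,\D_k^2(S,p_\theta)\leq(1+\eta^{-2})\,\E_\pi\big[\D_k^2(R^*,p_\theta)\one_G\mid\theta\big]\leq(1+\eta^{-2})\big(2s_\theta+8\E_\pi[b^2\mid\theta]\big)=:v_\theta .$$
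Note that $\E_\pi v_\theta\leq C\rho^2$.

\medskip\noindent\emph{Step 4: the process.}
Let $(S_t)$ be the stationary chain that, at each time, is redrawn independently from the law of $S$ with probability $\eta/n$, and otherwise stays put. Given $(S_t)$, generate the $X_t$ independently: draw a cell $a$ from $S_t$, then a point from $P_\theta(\cdot\mid C_a)$. This process is stationary with marginal $P_\theta$.

Given a kernel $k$ on $\X$, let $\bar k(a,a')$ be its mean under $P_\theta(\cdot\mid C_a)\otimes P_\theta(\cdot\mid C_{a'})$, set to zero on null cells. Then $\bar k\in\mathcal{K}$. Since $\E S=p_\theta$,
$$\varrho_t(k)=(1-\eta/n)^t\,\E\,\D^2_{\bar k}(S,p_\theta).$$
The process therefore belongs to $\mathcal{D}(\Sigma)$ whenever $nv_\theta/\eta\leq\Sigma$. We choose $c$ so small that this condition fails with $\pi$-probability at most $\eta$, and that $\pi(G^c)\leq\eta$. This is possible by Markov's inequality and because $\Sigma\leq n$.

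Let $e_\theta$ be the probability that $\ell(T,\theta)>r$ under this process. The accuracy of $T$ gives
\begin{equation}\label{eq:fail}
\E_\pi e_\theta\leq\tfrac13+\eta<0.36 .
\end{equation}

\medskip\noindent\emph{Step 5: confusion.}
Let $f(\theta,R^*)$ be the probability that $\ell(T,\theta)>r$ when the data are i.i.d.\ from $\sum_aR^*(a)\nu_a$. Since $\ell(\theta,\theta')>2r$, we have $f(\theta,R^*)+f(\theta',R^*)\geq1$. By symmetry,
$$\E_\pi[f(\theta,R^*)\one_G]\geq\pi(G)/2\geq(1-\eta)/2 .$$
In the process of Step 4, replacing each $P_\theta(\cdot\mid C_a)$ by $\nu_a$ changes the law of the sample by at most
$$n\sum_ap_\theta(a)\TV\big(P_\theta(\cdot\mid C_a),\nu_a\big)\leq n\iota=\eta$$
in total variation. With probability at least $1-\eta$, independently of $S_1$, no redraw occurs at times $2,\dots,n$. Hence
$$\E_\pi e_\theta\geq(1-\eta)\lambda\,\E_\pi[f(\theta,R^*)\one_G]-\eta\geq\frac{(1-\eta)^2\lambda}{2}-\eta>0.44 .$$
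This contradicts~\eqref{eq:fail}.\qed

\subsection{Proof of Theorem~\ref{thm:transfer}}

We obtain each observation by choosing one of $M$ independent draws from $P$. The choices take values in a finite set, and we correct their law conditionally on the draws. Put
$$\delta=1/80,\qquad N=80n,\qquad M=\lceil\gamma\log(N/\delta)\rceil\leq C\gamma\log n .$$

\medskip\noindent\emph{Step 1: a selection rule.}
For $u\in[0,\gamma]^M$, select an index as follows. Start at a uniform index and visit the $M$ indices in cyclic order, accepting index $l$ with probability $u_l/\gamma$. Return the first accepted index, or the starting index if there is none. Let $s_a(u)$ be the probability of returning $a$. This function is affine in each coordinate of $u$, and $s_a(1,\dots,1)=1/M$ by symmetry.

Let $x=(x_{i,a})_{i\leq N,a\leq M}$ be i.i.d.\ from $P$, and let $J=(J_1,\dots,J_N)$ be a vector of indices. We consider two laws for $(x,J)$.
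\begin{itemize}
\item Under the \emph{null} law, $J$ is uniform and independent of $x$. The selected points $x_{i,J_i}$ are i.i.d.\ from $P$.
\item Under the \emph{planted} law, we draw $R$ independently of $x$, then draw the $J_i$ independently by the rule above with $u=(L_R(x_{i,a}))_{a\leq M}$.
\end{itemize}
The second procedure is rejection sampling. For each $i$, it accepts nothing with probability $(1-1/\gamma)^M\leq\delta/N$, and otherwise the selected point has law $R$. So the planted law of the selected points is within $\delta$ of $\E[R^{\otimes N}]$.

Write $h_R(x_i,a)=Ms_a\big((L_R(x_{i,l}))_{l\leq M}\big)-1$. This function has mean zero for uniform $a$. The density of the planted law with respect to the null law is
$$\Lambda(x,J)=1+\sum_{j=1}^N\Lambda_j(x,J),\qquad\Lambda_j(x,J)=\sum_{|I|=j}\E_R\prod_{i\in I}h_R(x_i,J_i).$$
For fixed $x$, the function $\Lambda_j(x,\cdot)$ has degree at most $j$ and is orthogonal to all functions of smaller degree.

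\medskip\noindent\emph{Step 2: the low-degree part is small.}
By orthogonality and independence,
$$\E_x\|\Lambda_j(x,\cdot)\|_2^2=\binom Nj\E\big[\psi(R,R')^j\big],\qquad\psi(R,R')=\E_{x_1}\frac1M\sum_ah_R(x_1,a)h_{R'}(x_1,a).$$
Expand the multi-affine function $Ms_a(1+y)-1$ as $\sum_{V\neq\emptyset}b_{a,V}\prod_{l\in V}y_l$. The coefficients do not depend on $R$. Since the draws are independent and $P(L_R-1)=0$,
$$\psi(R,R')=\sum_{V\neq\emptyset}w_V\,\chi(R,R')^{|V|},\qquad w_V=\frac1M\sum_ab_{a,V}^2 .$$
For every probability vector $s$, we have $M^{-1}\sum_a(Ms_a-1)^2\leq M$. Average this inequality over $y$ uniform on $\{-1,1\}^M$, which is allowed because $\gamma\geq2$. This gives $\sum_Vw_V\leq M$. The same inequality and Cauchy--Schwarz give $|\psi|\leq M$. Thus $|\psi|\leq M\min(1,|\chi|)$, and~\eqref{eq:overlap} yields
$$\E_x\|\Lambda_j(x,\cdot)\|_2^2\leq(NM\Delta)^j\qquad(1\leq j\leq m).$$
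Put $\Lambda_j=0$ for $j>N$, and
$$\xi(x)=\mathrm{e}\sum_{j=1}^m(4mM^2)^{j/2}\|\Lambda_j(x,\cdot)\|_2 .$$
For $c_0$ small enough, $4NmM^3\Delta\leq\delta^4/36$, and then $\E\,\xi(x)\leq\delta^2$. The event $H=\{\xi(x)\leq\delta\}$ therefore has probability at least $1-\delta$.

\medskip\noindent\emph{Step 3: exact correction.}
In this step, expectations are taken under the null law. Let $\mathcal{V}$ be the space of bounded measurable functions $Q(x,J)$ that have degree at most $m$ in $J$ for every $x$. Applying Lemma~\ref{lem:deg} for each $x$, we obtain
$$\big|\E[Q\,\one_H(\Lambda-1)]\big|\leq\delta\,\E|Q|\qquad(Q\in\mathcal{V}).$$
By the Hahn--Banach theorem and the duality between $L^1$ and $L^\infty$, there is a measurable $g$ with $|g|\leq\delta$ such that $\E[Qg]=\E[Q\one_H(\Lambda-1)]$ for all $Q\in\mathcal{V}$. Define
$$\Lambda'=1+\frac{\one_H(\Lambda-1)-g}{1+\delta}.$$
Then $\Lambda'\geq0$ everywhere, and $\Lambda'\geq\Lambda/(1+\delta)$ on $H$. Moreover $\E[Q\Lambda']=\E Q$ for all $Q\in\mathcal{V}$. In particular, $\Lambda'$ is a probability density.

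Any bounded function of at most $m$ selected points belongs to $\mathcal{V}$. So, under $\Lambda'$, the selected points are exactly $m$-wise independent with marginal $P$. Also,
$$\E(\Lambda-\Lambda')_+\leq\delta+\E[\Lambda\one_{H^c}]\leq2\delta,$$
because $x$ has the same law under the planted and null laws. The law of the selected points under $\Lambda'$ is thus within $3\delta$ of $\E[R^{\otimes N}]$.

\medskip\noindent\emph{Step 4: stationarity.}
Concatenate a two-sided sequence of independent copies of this block of $N$ points, and shift it by an independent uniform offset in $\{1,\dots,N\}$. The resulting process is stationary. Given the offset, any $m$ of its variables are independent with law $P$, so it belongs to $\mathcal{I}(m)$. The times $1,\dots,n$ fall in a single block with probability at least $1-\delta$. The total distance to $\E[R^{\otimes n}]$ is at most $4\delta=1/20$.\qed

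\subsection{Proof of Theorem~\ref{thm:sq}}

\begin{proof}[Proof of (i)]
Let $U_1,\dots,U_q$ be independent and uniform on $[0,2\tau]$. Our estimator runs the algorithm, and answers its $t$-th query $f$ by rounding $\hat P_nf$ to the nearest point of $U_t+2\tau\mathbb{Z}$. Compare it with the ideal run that rounds $P_\theta f$ in the same way. The ideal answers are valid, so the ideal run fails with probability at most $1/10$.

The $t$-th ideal query $f_t$ is independent of the data and of $U_t$. By~\eqref{eq:CA} with the kernel $f_t\otimes f_t$, its two rounded values differ with probability at most
$$\frac{\E|\hat P_nf_t-P_\theta f_t|}{2\tau}\leq\frac1{2\tau}\sqrt{\frac{1+2\Sigma}n}\leq\frac1{5q}.$$
The two runs therefore coincide with probability at least $4/5$, and $1/5+1/10<1/3$.
\end{proof}

\begin{proof}[Proof of (ii)]
We describe an SQ algorithm, and show that if it runs for too long then the given estimator $T$ can be fooled. Updating a reference distribution in this way is standard~\cite{Szo,Feldman}.

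Write $p_\theta$ for the densities. Put $\iota=1/(100n)$ and $\Gamma=\gamma/\iota$. Let $\Delta$ be the number in~\eqref{eq:overlap} with $2\Gamma$ in place of $\gamma$, so that $\Delta\leq1/n$. Set
$$\tau=\frac{\Delta}{900\Gamma^2},\qquad N_0=\lceil4\Delta^{-m}\rceil+1 .$$

\medskip\noindent\emph{The algorithm.}
Let $\mathcal{G}$ be the closed convex subset of $L^2(\mu)$ formed by the probability densities bounded by $\gamma$. The algorithm maintains $g\in\mathcal{G}$, initially $g=1$, and works in epochs during which $g$ is fixed. In an epoch, put
$$A=\{g\geq\iota\},\qquad u_\theta=\one_A\,p_\theta/g\in[0,\Gamma].$$
The epoch builds a list of parameters, initially empty. For every set $I$ of at most two entries of the list, including $I=\emptyset$, the algorithm asks the query $\Gamma^{-2}\one_A\prod_{i\in I}u_i$.

If the answer to a query $f$ differs from $\mu(fg)$ by more than $2\tau$, the epoch ends. The algorithm then replaces $g$ by the projection of $g\pm\tau f$ on $\mathcal{G}$, using the sign of the difference.

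Otherwise, call $\theta$ \emph{plausible} if $|\mu(fp_\theta)-\mu(fg)|\leq3\tau$ for all the queries $f$ asked so far in the epoch. The true parameter is plausible. If the plausible set has diameter at most $4r$, the algorithm outputs one of its elements. If not, it appends to the list two plausible parameters at distance greater than $4r$, and asks the new queries. We call this a \emph{round}.

Any output is within $4r$ of the truth. Let $p$ be the true density. When an epoch ends, $|\mu(f(p-g))|>\tau$, so the update decreases $\|g-p\|^2_{L^2(\mu)}$ by at least $\tau^2$. This quantity is initially at most $\gamma$, so there are at most $1+\gamma/\tau^2$ epochs.

We show below that no epoch appends $N_0$ pairs. Each epoch then asks at most $(2N_0+1)^2$ queries, which gives the stated bounds.

\medskip\noindent\emph{A long epoch yields nearly independent likelihood ratios.}
Suppose that an epoch appends $N_0$ pairs. Let $\nu$ be the measure $\one_Ag\,\mathrm{d}\mu$. For a set $I$ of entries, put $Z_I=\nu(\prod_{i\in I}u_i)$. Then $z:=Z_\emptyset\geq1-\iota$.

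Let $I$ consist of at most three entries, from different rounds, and let $i$ be the latest. The query indexed by $I\setminus\{i\}$ had been asked before $i$ was chosen, and $i$ was plausible. Hence $|Z_I-Z_{I\setminus\{i\}}|\leq3\tau\Gamma^2$. By iteration,
\begin{equation}\label{eq:Z}
|Z_I-z|\leq9\tau\Gamma^2=\Delta/100 .
\end{equation}

Join two entries by an edge if they come from different rounds and are at distance greater than $2r$. By the triangle inequality, each entry has a neighbor in every other round. For an edge $\{i,j\}$, define the probability measure
$$R_{ij}=u_iu_j\,\nu/Z_{\{i,j\}}=R_{ji}.$$
Let $f_{ij}$ be the probability that $T$ is farther than $r$ from entry $i$ when the data are i.i.d.\ from $R_{ij}$. Then $f_{ij}+f_{ji}\geq1$. Summing over the edges, we find an entry $i$ such that the average of $f_{ij}$ over its neighbors $j$ is at least $1/2$.

\medskip\noindent\emph{Fooling the estimator.}
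Fix this $i$, and take $P=P_i(\cdot\mid A)=u_i\nu/Z_{\{i\}}$. By~\eqref{eq:Z}, the density of $R_{ij}$ with respect to $P$ is $u_jZ_{\{i\}}/Z_{\{i,j\}}\leq2\Gamma$. For two neighbors $j,l$ from different rounds, \eqref{eq:Z} also gives
$$|\chi(R_{ij},R_{il})|=\bigg|\frac{Z_{\{i,j,l\}}Z_{\{i\}}}{Z_{\{i,j\}}Z_{\{i,l\}}}-1\bigg|\leq\frac\Delta2 .$$
Two independent uniform neighbors come from the same round with probability at most $2/(N_0-1)\leq\Delta^m/2$. So~\eqref{eq:overlap} holds for $R=R_{ij}$ with $j$ a uniform neighbor of $i$.

Theorem~\ref{thm:transfer} provides a process in $\mathcal{I}(m)$ with marginal $P_i(\cdot\mid A)$, under which $T$ is farther than $r$ from entry $i$ with probability at least $1/2-1/20$.

It remains to restore the marginal. Replace each variable, independently and with probability $P_i(A^c)$, by an independent draw from $P_i(\cdot\mid A^c)$. The new process belongs to $\mathcal{I}(m)$ and has marginal $P_i$. By~\eqref{eq:Z}, $P_i(A^c)\leq\iota+\Delta/100\leq1/(50n)$. Hence $T$ fails with probability at least
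$$\frac12-\frac1{20}-\frac1{50}>\frac13,$$
a contradiction.
\end{proof}

\section{Conclusion}

When only covariances between pairs are controlled, MMD estimation with the best kernel cannot be improved, up to constants. The distance between its rates and those for independent data is the cost of the assumption. For bounded densities, the same cost persists up to polynomial factors under exact $m$-wise independence, and it is measured by statistical query complexity.

These results concern the worst case over a class of processes, and a particular time series may allow faster rates. The optimal field is defined by a convex program that is generally very large, and computing it efficiently in structured models remains open. It also remains open to characterize the minimax sample size up to constants under exact pairwise independence, where Theorem~\ref{thm:sq} gives only a polynomial equivalence.

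\section*{Supplementary material}

\subsection*{Proofs of Section~\ref{sec:ex}}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Take $\ell(j,l)=\one_{j\neq l}$. For the kernel $\langle x,y\rangle/d$, distinct elements of the model are at distance $\beta\sqrt{2/d}$. Its modulus thus vanishes for $\rho<\beta/\sqrt{2d}$, and Proposition~\ref{prop:upper} gives the first claim.

Conversely, let $\kk$ be any field, and let $R_{jl}$ be the product measure with mean $\beta(e_j+e_l)$. Then $R_{jl}-P_j$ has density $\beta x_l$ with respect to $P_j$. The functions $x_l$, $l\neq j$, are orthonormal in $L^2(P_j)$. Bessel's inequality, applied to the feature map of $k_j$, gives
$$\sum_{l\neq j}\D^2_{k_j}(P_j,R_{jl})\leq\beta^2 .$$
Summing over $j$, we find a pair with $\D^2_{k_j}(P_j,R_{jl})+\D^2_{k_l}(P_l,R_{jl})\leq2\beta^2/(d-1)$. Hence $\omega(\rho)=1$ for $\rho^2\geq2\beta^2/(d-1)$, and Theorem~\ref{thm:main} applies.
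\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gmm}]
We use the family constructed in~\cite{DKS}. By Gauss--Hermite quadrature, there is a variable $Y$ with $K$ values whose first $2K-1$ moments are those of $\mathcal{N}(0,1)$. Let $Z\sim\mathcal{N}(0,1)$ be independent of $Y$, and let $W$ be the law of $\sqrt{1-\sigma^2}\,Y+\sigma Z$. It has the same first $2K-1$ moments. Fix $\sigma\in(0,1)$ so small that $\TV(W,\mathcal{N}(0,1))\geq0.9$. Since $\sigma<1$, the density $w$ of $W$ with respect to $\mathcal{N}(0,1)$ is bounded by a constant $\gamma_K\geq2$.

For a unit vector $v$, let $R_v$ have density $w(\langle v,x\rangle)$ with respect to $P=\mathcal{N}(0,I_d)$. This is a mixture of $K$ Gaussians, and $\TV(R_v,P)\geq0.9$. The normalized Hermite coefficients $w_i$ of $w$ vanish for $1\leq i<2K$, so
$$|\chi(R_v,R_{v'})|=\Big|\sum_{i\geq2K}w_i^2\langle v,v'\rangle^i\Big|\leq\gamma_K|\langle v,v'\rangle|^{2K}.$$
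For independent uniform $v,v'$, we have $\E\langle v,v'\rangle^{2i}\leq(2i/d)^i$. Therefore $\E|\chi|^j\leq\big(\gamma_K(2Km/d)^K\big)^j$ for $j\leq m$, and~\eqref{eq:overlap} holds when $c_K$ is small enough.

Suppose that $\hat P$ is $0.4$-accurate. Since $P$ belongs to the model, the event $\{\TV(\hat P,P)\leq0.4\}$ has probability at least $2/3$ under the process of Theorem~\ref{thm:transfer}. It has probability at most $1/3$ under each $R_v^{\otimes n}$. This contradicts the bound $1/20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pca}]
(i) Let $v$ equal $s^{-1/2}$ on a uniform subset of size $s$, and zero elsewhere. Let $R_v=\mathcal{N}(0,I_d+\lambda vv^\top)$, with density $L_v$ with respect to $P=\mathcal{N}(0,I_d)$. For $\lambda\leq1/8$,
$$0\leq\chi(R_v,R_{v'})=\big(1-\lambda^2\langle v,v'\rangle^2\big)^{-1/2}-1\leq\lambda^2\langle v,v'\rangle^2 .$$
The variable $s\langle v,v'\rangle$ is hypergeometric, and its $i$-th factorial moment is at most $(s^2/d)^i\leq1$. Its moment of order $2j$ is thus at most the Bell number $B_{2j}\leq(2j)^{2j}$. Let $\Delta$ be as in~\eqref{eq:overlap} with $\gamma=2$. For $c$ small enough and $j\leq m$,
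$$(\E\chi^j)^{1/j}\leq4m^2\lambda^2/s^2\leq\Delta/2 .$$

To obtain bounded densities, let $\tilde R_v$ be $R_v$ conditioned on $|\langle v,x\rangle|\leq t$, where $t^2=C_1\log n$, and let $\tilde L_v$ be its density. We have $L_v(x)\leq\exp(\lambda\langle v,x\rangle^2/2)$. Gaussian tail bounds give
$$R_v(|\langle v,x\rangle|>t)\leq2\mathrm{e}^{-t^2/4},\qquad\|\tilde L_v-L_v\|_{L^2(P)}\leq C\mathrm{e}^{-t^2/8}.$$
Since $m\leq n$, we have $\Delta\geq c_0/(8n^5)$. For a large universal $C_1$, conditioning therefore changes each overlap by at most $\Delta/2$, and the law of the $n$-sample by at most $1/20$. As $\lambda\leq c/\log n$, we also have $\tilde L_v\leq2$ for $c$ small enough.

By Minkowski's inequality, \eqref{eq:overlap} holds for $\tilde R_v$. Theorem~\ref{thm:transfer} gives a process in $\mathcal{I}(m)$ with marginal $P$ whose sample is within $1/10$ of $\E[R_v^{\otimes n}]$. This proves (i).

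(ii) Put $Y_j=n^{-1}\sum_t(X_{t,j}^2-1)$ and $m'=2\lceil\log d\rceil\leq m\leq n$. The moment of order $m'$ of $Y_j$ is the same as for independent data. Under the null, Bernstein's inequality therefore gives $\|Y_j\|_{m'}\leq C\sqrt{m'/n}$. Hence
$$\E\max_j|Y_j|\leq d^{1/m'}C\sqrt{m'/n}\leq C\sqrt{\log(d)/n}.$$
Under the alternative, some coordinate $j$ has $v_j^2\geq1/s$. For this coordinate, $\E Y_j\geq\lambda/s$ and $\mathrm{Var}(Y_j)\leq8/n$. By the inequalities of Markov and Chebyshev, the test that rejects when $\max_jY_j>\lambda/(2s)$ has both error probabilities at most $1/3$.
\end{proof}

\end{document}
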